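\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Monoids Arising from Erasing Automata]{Free Partially Commutative Monoids Arising from Erasing Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McCune's theorem that free partially
commutative monoids are synchronous automaton semigroups. Each
generator acts on a word by erasing its own first occurrence, provided
that it commutes with all earlier letters. For a monoid on $n$
generators, this gives an automaton with $n+1$ states and $n+1$
letters. The proof uses only the defining presentation of the monoid.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Automaton semigroups are the semigroups generated by the states of
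finite letter-to-letter transducers. They generalize automaton groups,
and a basic problem is to determine which familiar semigroups occur
among them. For example, Cain shows in \cite{C} that free semigroups of
finite rank at least two occur, while the free semigroup of rank one
does not. In Theorem 5.6 of \cite{M}, McCune settles the problem for
the free partially commutative monoids of Cartier and Foata \cite{CF},
which are taken there, as here, to be finitely generated. This paper
gives a simpler proof of his theorem.

\begin{mainthm}
If $M$ is a free partially commutative monoid on $n$ generators, then
$M$ is an automaton semigroup. It is generated by a synchronous
automaton with $n+1$ states over an alphabet of $n+1$ letters.
\end{mainthm}

We know of two earlier proofs that $M$ is an automaton semigroup.
McCune uses an adding machine for each generator and a lamplighter
automaton for each of the $m$ non-commuting pairs of generators, with
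$2n+2m$ letters in all. His argument has two main inputs. The first is
the result of Grigorchuk and \.Zuk \cite{GZ} that the states of the
lamplighter automaton generate a free semigroup. The second, which he
proves using shortlex normal forms, is the projection lemma (see
\cite{CL} and \cite{CP}): an element of $M$ is determined by its
projections to single generators and to non-commuting pairs. McCune's
automaton is invertible, which his theorem does not require; ours is
not. More recently, Picantin shows in \cite{P} that monoids with a
suitable quadratic normalisation are automaton monoids. This covers
many monoids besides $M$, but to apply it one must first have a greedy
normal form satisfying his conditions.

Our proof needs no freeness result, projection lemma, or normal form,
and it does not use that $M$ is cancellative. We let each generator
divide the input word by itself when it can, and do nothing when it
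cannot. A product of generators then erases its own reversal
completely. If a product of at most the same length erases this word
too, then the order in which it erases the letters exhibits the
commutations that turn one product into the other.

Deleting a letter that can be commuted to the front of a word is a
standard step in the theory of these monoids; compare the cancellation
operator of Mazurkiewicz in \cite{Maz}, or the proof of the projection
lemma given by Dor-On and Li in Section 3 of \cite{DL}. For $n=1$ our
automaton is a unary counter, which appears, for instance, inside the
construction of Brough, Cain, and W\"achter in \cite{BCW}. Our
contribution is the observation that this deletion step, performed in
place, is already a faithful finite-state action of $M$.

In Section 2 we give the definitions and construct the automaton. In
Section 3 we prove the theorem. Neither section depends on any of the
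results cited above.

\section{DEFINITIONS AND EXAMPLES}

We use the notation of \cite{M}. A \emph{synchronous automaton}
$\mathcal{A}=(Q,\Sigma,t,o)$ consists of finite sets $Q$ of states and
$\Sigma$ of letters, together with maps $t:Q\times\Sigma\to Q$ and
$o:Q\times\Sigma\to\Sigma$. Each state $q$ defines a function
$\Sigma^*\to\Sigma^*$ that fixes the empty word and satisfies
\[
q(\sigma w)=o(q,\sigma)\,q'(w),\qquad\text{where } q'=t(q,\sigma),
\]
for $\sigma\in\Sigma$ and $w\in\Sigma^*$. These functions, composed from
right to left, generate a semigroup $S(\mathcal{A})$. An \emph{automaton
semigroup} is a semigroup isomorphic to some $S(\mathcal{A})$.

A \emph{free partially commutative monoid} is a monoid with presentation
\[
M=\langle\, X \mid xy=yx \text{ for } (x,y)\in I \,\rangle,
\]
where $I$ is a symmetric irreflexive relation on a finite set $X$. Let
$1$ be a symbol not in $X$. Put $D(1)=\emptyset$, and for $x\in X$ put
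\[
D(x)=\{y\in X \mid (x,y)\notin I\}.
\]
Note that $x\in D(x)$ and $1\notin D(x)$.

\begin{mydef}
The \emph{erasing automaton} $\mathcal{E}_M$ is the synchronous
automaton with $Q=\Sigma=X\cup\{1\}$ and
\[
t(q,\sigma)=\begin{cases}1&\sigma\in D(q),\\ q&\sigma\notin D(q),\end{cases}
\qquad\qquad
o(q,\sigma)=\begin{cases}1&\sigma=q,\\ \sigma&\sigma\neq q.\end{cases}
\]
\end{mydef}

To \emph{erase} a letter of $X$ in a word means to overwrite it with
$1$, so erasing preserves length. The state $1$ is the identity
function. A state $x\in X$ copies its input until it reads a letter of
$D(x)$, and then moves to the state $1$. Thus it acts by the following
rule.
\begin{quote}
\emph{Find the leftmost letter that lies in $D(x)$. If it exists and
equals $x$, erase it. Change nothing else.}
\end{quote}

\begin{ex}
Let $M=\langle a,b,c \mid ab=ba,\ ac=ca\rangle$, so that $D(a)=\{a\}$
and $D(b)=D(c)=\{b,c\}$. For $w=bca$ we have $a(w)=bc1$, $b(w)=1ca$,
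and $c(w)=w$. Hence $ab(w)=1c1=ba(w)$, while $cb(w)=11a$ differs from
$bc(w)=1ca$.
\end{ex}

\section{Free Partially Commutative Monoids}

\begin{thm}\label{main}
If $M$ is a free partially commutative monoid on $n$ generators, then
$M$ is an automaton semigroup. It is generated by a synchronous
automaton with $n+1$ states over an alphabet of $n+1$ letters.
\end{thm}

\begin{proof}
We show that $M\cong S(\mathcal{E}_M)$. Let $(x,y)\in I$ and
$w\in\Sigma^*$. The state $y$ can only change a letter $y$ to $1$, and
neither of these letters lies in $D(x)$. So $x$ erases the same position
in $y(w)$ as in $w$, or erases nothing in either. The same holds with
$x$ and $y$ exchanged, and hence $xy(w)=yx(w)$. Since the state $1$ is
the identity function, sending each generator to the state of the same
name defines a surjective homomorphism $M\to S(\mathcal{E}_M)$.

It remains to prove injectivity. For
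$v=\sigma_1\dots\sigma_r\in\Sigma^*$, let $[v]$ denote the product
$\sigma_r\cdots\sigma_1$ in $M$, where $1$ is read as the identity. If a
state $y\in X$ erases a letter of $v$, then that letter is $y$, and all
earlier letters lie outside $D(y)$ and so commute with $y$ in $M$. Thus
\begin{equation}\label{divide}
[v]=[y(v)]\,y\qquad\text{whenever $y$ erases a letter of $v$.}
\end{equation}

Now suppose that $x_k\cdots x_1$ and $y_l\cdots y_1$ induce the same
function, where $x_i,y_j\in X$ and, without loss of generality,
$0\leq l\leq k$. Let $w=x_1\dots x_k\in\Sigma^*$. Applying
$x_1,\dots,x_k$ in turn erases the letters of $w$ from left to right,
leaving $1^k$. Therefore applying $y_1,\dots,y_l$ in turn also erases
all $k$ letters of $w$. Each step erases at most one letter, so $l=k$
and every step erases a letter. Using (\ref{divide}) at each step, we
obtain
\[
x_k\cdots x_1=[w]=[y_1(w)]\,y_1=\dots=[1^k]\,y_k\cdots y_1=y_k\cdots y_1
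\]
in $M$, as required.
\end{proof}

\end{document}
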